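\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathcal K}
\newcommand{\Roe}{\mathrm{C}^*_{\mathrm u}}
\newcommand{\Cu}{\mathrm{Cu}}

\begin{document}

\title[Strict comparison in every uniform Roe algebra]{Strict comparison holds for full elements in every uniform Roe algebra}
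\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniform Roe algebra, strict comparison, Kadison--Singer problem, property A, ghost projection}

\begin{abstract}
Let $A$ be the uniform Roe algebra of a metric space $X$ of bounded geometry, for instance of an arbitrary countable group. We prove that a positive element $a \in A\otimes\K$ is Cuntz subequivalent to a full positive element $b\in A \otimes \K$ whenever
$$\dd_\tau(a)<\dd_\tau(b),\quad \tau\in\tr(A).$$
No form of amenability is assumed. If $X$ has property A, then the entire Cuntz semigroup of $A$ is almost unperforated.

The last statement is false without property A, even for groups: there is a finitely generated group $\Gamma$ such that every separable C*-algebra is a quotient of a hereditary sub-C*-algebra of $l^\infty(\Gamma)\rtimes_{\mathrm r}\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

To a metric space $X$ of bounded geometry, Roe attached the C*-algebra $\Roe(X)$ generated by the operators of finite propagation on $l^2(X)$ (see \cite{Roe}). For a countable group $\Gamma$ with a proper invariant metric, this algebra is $l^\infty(\Gamma)\rtimes_{\mathrm r}\Gamma$. It is nuclear precisely when $X$ has property A, which for a group means exactness (see Chapter 5 of \cite{BO}).

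Using tilings by F{\o}lner sets, Elliott, Li, Niu, and Zhang (\cite{ELNZ}) proved that the uniform Roe algebra of a countable amenable group has strict comparison with respect to its tracial states. Guo, Li, Zhang, and Zhu (\cite{GLZZ}) have since shown that $\Roe(X)$ has nuclear dimension at most one if $X$ has property A. By \cite{Robert}, this gives comparison up to a factor of two: $(k+1)[a]\leq k[b]$ implies $[a]\leq 2[b]$ in the Cuntz semigroup. Dynamical comparison has also been established for zero-dimensional actions of amenable groups (\cite{GL}) and for minimal amenable $\sigma$-compact ample groupoids (\cite{LMW}). Each of these results assumes some form of amenability. Our first theorem assumes none:

\begin{thm}[Theorem \ref{main}]\label{thmA}
Let $X$ be a metric space of bounded geometry, and let $A=\Roe(X)$. Let $a,b\in A\otimes\K$ be positive, with $b$ full. If
$$\dd_\tau(a)<\dd_\tau(b),\quad \tau\in\tr(A),$$
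then $a\precsim b$.
\end{thm}

For an amenable group, the trace inequality forces $b$ to be full (Lemma \ref{full}), so this contains Theorem 1.1 of \cite{ELNZ}. In general fullness must be assumed, as $\tr(A)$ may be empty. The theorem passes to all quotients of $A$ (Corollary \ref{quot}). The method also shows that every normalized $2$-quasitrace of $A$ is a trace (Corollary \ref{qt}), although $A$ need not be exact.

Without amenability there are no Rokhlin towers from which to build homogeneous subalgebras. Instead, we replace $a$ and $b$ by subsets of $X$. For a positive contraction $b\in A$, we find a set $S\subseteq X$ such that the compression of $b$ to $l^2(S)$ is invertible and $\tau(\chi_S)$ is at least $\tau(b)$, up to a small error, for all traces at once (Proposition \ref{large}). The set is built by repeated use of the theorem with which Marcus, Spielman, and Srivastava solved the Kadison--Singer problem (\cite{MSS}). Taking complements gives a diagonal projection above $(a-\eps)_+$, and the two sets are then compared by Hall's marriage theorem.

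Proposition \ref{large} is a restricted invertibility statement in the sense of Bourgain and Tzafriri (\cite{BT}), and its proof draws on frame theory. The use of \cite{MSS} to pick one point from each of a family of blocks goes back to Bownik and Londner (\cite{BL}; see also \cite{Bownik}). Bownik and van Velthoven (\cite{BvV1}, \cite{BvV2}) have used such selectors to approach the critical Beurling density for frames and Riesz sequences.

The algebra $\Roe(X)$ usually has many ideals, and tracial states cannot compare elements inside them. Already for $X=\Int$, the projection $\chi_{(-\infty,0]}$ is annihilated by a tracial state (Remark 4.6 of \cite{ELNZ}), so it cannot serve as $b$ above. The form of strict comparison which covers all positive elements is almost unperforation of the Cuntz semigroup. We obtain it by applying Theorem \ref{thmA} to subspaces of $X$:

\begin{thm}[Theorem \ref{nonfull} and Corollary \ref{propA}]\label{thmB}
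If $X$ is a metric space of bounded geometry with property A, then $\Cu(\Roe(X))$ is almost unperforated. In particular, this holds for $l^\infty(\Gamma)\rtimes_{\mathrm r}\Gamma$ whenever $\Gamma$ is a countable exact group.
\end{thm}

In view of Theorem \ref{thmA}, one might expect that property A can be dropped here too. It cannot:

\begin{thm}[Theorem \ref{corner} and Corollary \ref{perforated}]\label{thmC}
There is a finitely generated group $\Gamma$ such that every separable C*-algebra is a quotient of a hereditary sub-C*-algebra of $A=l^\infty(\Gamma)\rtimes_{\mathrm r}\Gamma$. For every $k\in\mathbb N$, there are positive elements $a,b\in A\otimes\K$ such that $k[a]\leq 2[b]$ but $[a]\not\leq[b]$.
\end{thm}

The construction combines a noise operator with the degree reduction of \cite{RVW}, and places the resulting graphs in a group by Osajda's theorem (\cite{Osajda}). Nishikawa (\cite{Nishikawa}) has used degree reduction and the Ornstein--Uhlenbeck semigroup to embed C*-algebras into Roe-type algebras. An embedding does not obstruct comparison, however. For that we have to control a whole corner, which we do modulo operators of bounded rank (on rank and the ideals of uniform Roe algebras, see also \cite{GQW}).

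\section{Comparison, traces, and full elements}

\subsection{Cuntz subequivalence}
For positive elements $a,b$ of a C*-algebra, $a\precsim b$ means that $a$ is a limit of elements $y^*by$. We use the following standard facts without comment (see \cite{Rordam}). The elements $y^*y$ and $yy^*$ are Cuntz equivalent. If $\norm{a-b}<\eps$, then $(a-\eps)_+\precsim b$. If $(a-\eps)_+\precsim b$ for all $\eps>0$, then $a\precsim b$. The relation does not change on passing to a hereditary subalgebra containing $a$ and $b$.

The classes $[a]$ of the positive elements of $A\otimes\K$ form the Cuntz semigroup $\Cu(A)$. It is \emph{almost unperforated} if $(k+1)[a]\leq k[b]$ implies $[a]\leq[b]$ for every $k\in\mathbb N$. Ideals are closed and two-sided, and an element is \emph{full} if it lies in no proper ideal.

For unital $A$, let $\tr(A)$ be the compact, possibly empty, set of tracial states. Each $\tau\in\tr(A)$ is extended to $(A\otimes\K)^+$ as $\tau\otimes\mathrm{Tr}$, and $\dd_\tau(a)=\lim_k\tau(a^{1/k})$. This quantity is monotone under $\precsim$ and lower semicontinuous in each of $\tau$ and $a$. Also, $\dd_\tau((a-\eps)_+)<\infty$ for $\eps>0$.

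\subsection{The uniform Roe algebra}
From here to the end of Section \ref{sec-comp}, $X$ is a non-empty metric space of bounded geometry. That is, $\sup_x\abs{B(x,R)}<\infty$ for all $R$, where $B(x,R)$ is the closed ball. Put $N_R(F)=\bigcup_{x\in F}B(x,R)$. A set $F$ is \emph{coarsely dense} if $N_R(F)=X$ for some $R$.

An operator $a$ on $l^2(X)$, with entries $a_{xy}=\langle a\delta_y,\delta_x\rangle$, has propagation at most $R$ if $a_{xy}=0$ whenever $d(x,y)>R$. The algebra
$$A=\Roe(X)$$
is the norm closure of the bounded operators of finite propagation. It contains $l^\infty(X)$, and $E:A\to l^\infty(X)$ denotes the expectation onto the diagonal. One has
$$\mathrm M_n(A)=\Roe(X\times\{1,\dots,n\})\quad\textrm{and}\quad \chi_ZA\chi_Z=\Roe(Z),\quad Z\subseteq X.$$

A \emph{partial translation} is a bijection $t$ between subsets of $X$ with $\sup_x d(x,t(x))<\infty$. It defines a partial isometry $v_t\in A$ by $v_t\delta_x=\delta_{t(x)}$. For each $R$, the set $\{(y,x):d(x,y)\leq R\}$ is a finite disjoint union of graphs of partial translations. A \emph{F{\o}lner sequence} is a sequence of non-empty finite sets $F_n\subseteq X$ such that $\abs{N_R(F_n)}/\abs{F_n}\to1$ for every $R$. The next lemma is well known.

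\begin{lem}\label{traces}
\begin{enumerate}
\item One has $\tau\circ E=\tau$ for all $\tau\in\tr(A)$, and $E(I)\subseteq I$ for every ideal $I\subseteq A$.
\item If $(F_n)$ is a F{\o}lner sequence, then every weak* cluster point of the states $a\mapsto\abs{F_n}^{-1}\sum_{x\in F_n}a_{xx}$ is tracial.
\end{enumerate}
\end{lem}
\begin{proof}
Given $R$, partition $X$ into sets $X_1,\dots,X_k$, in each of which distinct points are at distance greater than $R$. Put $u=\sum_j e^{2\pi \mathrm i j/k}\chi_{X_j}$. Then $\frac1k\sum_{l=1}^ku^lau^{-l}=E(a)$ if $a$ has propagation at most $R$. So, for any $a\in A$, the element $E(a)$ is a limit of averages of unitary conjugates of $a$. This gives (1).

If $a$ and $b$ have propagation at most $R$ and $F$ is finite, then
$$\abs{\mathrm{Tr}(\chi_F(ab-ba))}\leq2\norm a\norm b\abs{N_R(F)\setminus F}.$$
This gives (2).
\end{proof}

\begin{lem}\label{full}
An element $b\in A^+$ is full if, and only if, the set $\{x:b_{xx}\geq\eps\}$ is coarsely dense for some $\eps>0$.

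If $X$ is a countable amenable group, then every $b\in(A\otimes\K)^+$ with $\dd_\tau(b)>0$, $\tau\in\tr(A)$, is full.
\end{lem}
\begin{proof}
If $b\in A^+$ is full, there are $y_1,\dots,y_k$, of propagation at most some $R$, with $\sum_iy_i^*by_i\geq\frac12$. For each $x$,
$$\frac12\leq\sum_i\|b^{1/2}y_i\delta_x\|^2\leq\sum_i\norm{y_i}^2\Big(\sum_{z\in B(x,R)}b_{zz}^{1/2}\Big)^2.$$
Hence $\max_{z\in B(x,R)}b_{zz}$ has a positive lower bound independent of $x$.

Conversely, suppose that $Y=\{x:b_{xx}\geq\eps\}$ is coarsely dense. The ideal generated by $b$ contains $E(b)$, and hence $\chi_Y$. Since $X$ is a finite union of sets which are carried into $Y$ by partial translations, this ideal contains $1$.

For the last statement, replace $b$ by $\sum_i2^{-i}b^{(i)}\in A$, where the $b^{(i)}\in A$ are its diagonal matrix entries. We may thus assume that $b\in A$ and that $\tau(b)>0$ for all $\tau$. If $b$ were not full, then for every $n$ there would be balls of arbitrarily large radius on which $b_{xx}<1/n$. Translate the $n$th set of a F{\o}lner sequence into such a ball. Lemma \ref{traces}(2) then gives a tracial state with $\tau(b)=0$, a contradiction.
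\end{proof}

\section{Selectors, independent sets, and matchings}

\subsection{Selectors}

\begin{defn}
Let $b\in A^+$. A set $S\subseteq X$, possibly empty, is \emph{$b$-independent} if $\chi_Sb\chi_S\geq c\chi_S$ for some $c>0$. In this case $\chi_S\precsim b$.
\end{defn}

\begin{thm}[Theorem 1.4 of \cite{MSS}]\label{mss}
Let $\theta>0$, and let $\xi_1,\dots,\xi_k$ be independent random vectors in a finite-dimensional Hilbert space, each taking finitely many values. Suppose that $\sum_i\mathbb E\,\xi_i\xi_i^*\leq1$ and that $\mathbb E\norm{\xi_i}^2\leq\theta$ for all $i$. Then, with positive probability,
$$\Big\|\sum_i\xi_i\xi_i^*\Big\|\leq(1+\sqrt\theta)^2.$$
\end{thm}

In \cite{MSS}, the sum of the expectations is equal to $1$. One reduces to that case by adding constant vectors of norm at most $\sqrt\theta$.

\begin{lem}[cf.~\cite{BL}, \cite{Bownik}]\label{selector}
Let $b\in A$ be a positive contraction, let $0<\eps<1$, and let $m\geq16/\eps^2$ be an integer. Let $(P_i)$ be a family of mutually disjoint $m$-element subsets of $\{x:b_{xx}\geq\eps\}$. Then there is a set $S$, consisting of one point from each $P_i$, such that $\chi_Sb\chi_S\geq\frac\eps4\chi_S$.
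\end{lem}
\begin{proof}
The desired inequality holds for $S$ if and only if it holds for all finite subsets of $S$. By the compactness of $\prod_iP_i$, we may therefore assume that the family is finite.

Put $\zeta_x=(1-b)^{1/2}\delta_x$ for $x\in\bigcup_iP_i$. Then $\sum_x\zeta_x\zeta_x^*\leq1$ and $\norm{\zeta_x}^2\leq1-\eps$. Choose $x_i\in P_i$ uniformly and independently, and apply Theorem \ref{mss} to $\xi_i=\sqrt m\,\zeta_{x_i}$, with $\theta=m(1-\eps)$. For some outcome $S=\{x_i\}$,
$$\norm{\chi_S(1-b)\chi_S}=\Big\|\sum_{x\in S}\zeta_x\zeta_x^*\Big\|\leq\Big(\frac1{\sqrt m}+\sqrt{1-\eps}\Big)^2\leq\Big(1-\frac\eps4\Big)^2\leq1-\frac\eps4.\qedhere$$
\end{proof}

The point of the next lemma is that the constant $2m$ depends neither on $b$ nor on the growth of $X$.

\begin{lem}\label{step}
Let $b$, $\eps$, and $m$ be as in Lemma \ref{selector}, and put $Y=\{x:b_{xx}\geq\eps\}$. Then there is a $b$-independent set $S\subseteq Y$ such that $Y\subseteq N_r(S)$ for some $r$, and
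$$\tau(\chi_Y)\leq2m\,\tau(\chi_S),\quad\tau\in\tr(A).$$
\end{lem}
\begin{proof}
Choose a self-adjoint $b'$, of propagation at most some $R$, with $\norm{b-b'}\leq\eps/16$. Make $Y$ into a graph by joining points at distance at most $R$. Call a component \emph{small} if it has fewer than $m$ points, and let $Y_1$ be the union of the other components.

Take a maximal family of mutually disjoint connected $m$-element subsets of $Y_1$. Every point of $Y_1$ lies in some connected $m$-element set, and so is within distance $mR$ of a member of the family. Attach each uncovered point to such a member. This partitions $Y_1$ into finite sets with at least $m$ points and with diameter at most $3mR$. Subdividing these, we obtain a partition $(Q_i)$ of $Y_1$ with
$$m\leq\abs{Q_i}<2m\quad\textrm{and}\quad\mathrm{diam}(Q_i)\leq3mR.$$
By Lemma \ref{selector}, applied to $m$-element subsets of the $Q_i$, there is a set $S_1$, consisting of one point of each $Q_i$, with $\chi_{S_1}b\chi_{S_1}\geq\frac\eps4\chi_{S_1}$. Let $S_2$ consist of one point of each small component, and put $S=S_1\cup S_2$.

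Each point of $S_2$ is at distance greater than $R$ from every other point of $S$. Hence
$$\chi_Sb'\chi_S=\chi_{S_1}b'\chi_{S_1}+E(b')\chi_{S_2}\geq\frac{3\eps}{16}\chi_S,$$
and so $\chi_Sb\chi_S\geq\frac\eps8\chi_S$.

The sets $Q_i$ and the small components partition $Y$ into pieces of diameter at most $3mR$. Each piece has fewer than $2m$ points and contains exactly one point of $S$. Thus $Y\subseteq N_{3mR}(S)$, and $Y$ is a union of $2m$ sets, each of which is carried into $S$ by a partial translation. The trace inequality follows.
\end{proof}

\subsection{Large independent sets}
Let $b\in A$ be a positive contraction, and let $S$ be $b$-independent. Put $v=b^{1/2}(\chi_Sb\chi_S)^{-1/2}$, with the inverse taken in $\chi_SA\chi_S$. Then $v\in A$, $v^*v=\chi_S$, and $p_S:=vv^*$ is the projection onto $b^{1/2}l^2(S)$. The Schur complement
$$b_S:=b^{1/2}(1-p_S)b^{1/2}$$
is a positive contraction in $A$, and
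\begin{equation}\label{schur-trace}
\tau(b_S)=\tau(b)-\tau(p_Sbp_S)\geq\tau(b)-\tau(\chi_S),\quad\tau\in\tr(A).
\end{equation}

\begin{lem}\label{schur}
If $S$ is $b$-independent and $S'$ is $b_S$-independent, then $S\cap S'=\varnothing$ and $S\cup S'$ is $b$-independent.
\end{lem}
\begin{proof}
The sets are disjoint because $b_S\chi_S=0$. Let $c$ and $c'$ be the constants of independence of $S$ and $S'$. For $\xi\in l^2(S)$ and $\xi'\in l^2(S')$, put $\zeta=b^{1/2}(\xi+\xi')$. Then
$$\sqrt{c'}\norm{\xi'}\leq\|(1-p_S)b^{1/2}\xi'\|=\norm{(1-p_S)\zeta}\leq\norm\zeta$$
and
$$\sqrt c\norm\xi\leq\|b^{1/2}\xi\|\leq\norm\zeta+\norm{\xi'}.$$
So $\norm{\xi+\xi'}$ is at most a fixed multiple of $\norm\zeta$.
\end{proof}

\begin{prop}\label{large}
Let $b\in A$ be a positive contraction, and let $\eta>0$. Then there is a $b$-independent set $S\subseteq X$ such that
$$\tau(\chi_S)>\tau(b)-\eta,\quad\tau\in\tr(A).$$
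If $b$ is full, then $S$ can be chosen to be coarsely dense.
\end{prop}
\begin{proof}
Fix $0<\eps<\min\{1,\eta/2\}$. If $b$ is full, take $\eps$ so small that $\{x:b_{xx}\geq\eps\}$ is coarsely dense (Lemma \ref{full}). Fix an integer $m\geq16/\eps^2$.

Start with $S_0=\varnothing$. Given a $b$-independent set $S_n$, apply Lemma \ref{step} to $b_{S_n}$. With $Y_n=\{x:(b_{S_n})_{xx}\geq\eps\}$, this gives a $b_{S_n}$-independent set $S_n'\subseteq Y_n$. By Lemma \ref{schur}, the set $S_{n+1}=S_n\sqcup S_n'$ is $b$-independent. If $b$ is full, then $S_1$ is already coarsely dense, since $b_{S_0}=b$.

For $\tau\in\tr(A)$, put $g_n=\tau(b)-\tau(\chi_{S_n})-\eps$. Since $E(b_{S_n})\leq\chi_{Y_n}+\eps$, Lemma \ref{traces}(1) and \eqref{schur-trace} give
$$2m\,\tau(\chi_{S_n'})\geq\tau(\chi_{Y_n})\geq\tau(b_{S_n})-\eps\geq g_n.$$
Therefore $g_{n+1}\leq(1-\frac1{2m})g_n$, and so $g_n\leq(1-\frac1{2m})^n$. This bound is independent of $\tau$. Take $S=S_n$, where $n\geq1$ is such that $(1-\frac1{2m})^n<\eta/2$.
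\end{proof}

Passing to complements turns this approximation from below into one from above.

\begin{cor}\label{above}
Let $a,h\in A^+$ satisfy $\norm h\leq1$ and $ha=a$, and let $\eta>0$. Then there is $T\subseteq X$ such that $a\precsim\chi_T$ and
$$\tau(\chi_T)<\tau(h)+\eta,\quad\tau\in\tr(A).$$
\end{cor}
\begin{proof}
Apply Proposition \ref{large} to $1-h$ to obtain $S$, and put $T=X\setminus S$. The trace inequality is immediate. For some $0<c<1$,
$$\|h^{1/2}\chi_Sh^{1/2}\|=\norm{\chi_Sh\chi_S}\leq1-c.$$
Since $h^{1/2}a^{1/2}=a^{1/2}$, it follows that $a^{1/2}\chi_Sa^{1/2}\leq(1-c)a$. Hence $ca\leq a^{1/2}\chi_Ta^{1/2}\precsim\chi_T$.
\end{proof}

\subsection{Matchings}
Diagonal projections are compared by a familiar argument from the theory of paradoxical decompositions (cf.~\cite{DSS}, \cite{Whyte}).

\begin{lem}\label{hall}
Let $S,T\subseteq X$, with $S$ coarsely dense. If
$$\tau(\chi_T)<\tau(\chi_S),\quad\tau\in\tr(A),$$
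then there is a partial translation from $T$ onto a subset of $S$. In particular, $\chi_T\precsim\chi_S$.
\end{lem}
\begin{proof}
Choose $r$ with $N_r(S)=X$, and put $C=\sup_x\abs{B(x,r)}$. Suppose that there is no such partial translation, and let $n\geq1$. By Hall's theorem for locally finite bipartite graphs, there is a finite set $F\subseteq T$ with
$$\abs{N_{n^2+r}(F)\cap S}<\abs F.$$
Every point of $N_{n^2}(F)$ is within distance $r$ of $N_{n^2+r}(F)\cap S$, so $\abs{N_{n^2}(F)}\leq C\abs F$. Hence, for some $0\leq j<n$,
$$\abs{N_{(j+1)n}(F)}\leq C^{1/n}\abs{N_{jn}(F)}.$$
Put $F_n=N_{jn}(F)$. Then $\abs{N_n(F_n)}\leq C^{1/n}\abs{F_n}$, so $(F_n)$ is a F{\o}lner sequence. Moreover, $\abs{F_n\cap S}<\abs F\leq\abs{F_n\cap T}$. By Lemma \ref{traces}(2), there is $\tau\in\tr(A)$ with $\tau(\chi_S)\leq\tau(\chi_T)$, contrary to the assumption.
\end{proof}

\section{Strict comparison}\label{sec-comp}

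\subsection{Comparison with a full element}

\begin{thm}\label{main}
Let $X$ be a metric space of bounded geometry, and let $A=\Roe(X)$. Let $a,b\in(A\otimes\K)^+$, with $b$ full. If
$$\dd_\tau(a)<\dd_\tau(b),\quad\tau\in\tr(A),$$
then $a\precsim b$.
\end{thm}
\begin{proof}
Let $e_n$ be the unit of $\mathrm M_n(A)\subseteq A\otimes\K$. The elements $a^{1/2}e_na^{1/2}$ increase to $a$ in norm and are Cuntz equivalent to $e_nae_n$. So we may assume that $a$ lies in a matrix algebra over $A$. We may also assume that $\norm b\leq1$.

Fix $\eps>0$, and put $h=\min\{a/\eps,1\}$. Then $h(a-\eps)_+=(a-\eps)_+$, the function $\tau\mapsto\tau(h)$ is continuous, and
$$\tau(h)\leq\dd_\tau(a)<\dd_\tau(b)=\sup_n\dd_\tau(e_nbe_n),\quad\tau\in\tr(A).$$
The open sets $\{\tau:\tau(h)<\dd_\tau(e_nbe_n)\}$ increase with $n$ and cover $\tr(A)$, so they are equal to $\tr(A)$ for large $n$. The ideals generated by the elements $e_nbe_n$ also increase, and their union is dense. So they contain the projection $e_1$ for large $n$, that is, $e_nbe_n$ is full. Fix $n$ with both properties and with $a\in\mathrm M_n(A)$.

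By compactness again, for large $k$ the full positive contraction $b'=(e_nbe_n)^{1/k}$ satisfies $\tau(h)<\tau(b')$ for all $\tau\in\tr(A)$. Note that $b'\precsim b$. On replacing $X$ by $X\times\{1,\dots,n\}$ and normalizing the traces, we may assume that $a,h,b'\in A$. Choose $\eta>0$ such that
$$\tau(h)+2\eta<\tau(b'),\quad\tau\in\tr(A).$$
By Corollary \ref{above} and Proposition \ref{large}, there are a set $T$ with $(a-\eps)_+\precsim\chi_T$ and a coarsely dense $b'$-independent set $S$ such that
$$\tau(\chi_T)<\tau(h)+\eta<\tau(b')-\eta<\tau(\chi_S),\quad\tau\in\tr(A).$$
By Lemma \ref{hall},
$$(a-\eps)_+\precsim\chi_T\precsim\chi_S\precsim b'\precsim b.$$
As $\eps$ was arbitrary, $a\precsim b$.
\end{proof}

\begin{cor}\label{quot}
Theorem \ref{main} holds with any non-zero quotient $B=A/J$ in place of $A$. In particular, for every countable group $\Gamma$, it holds for $\mathrm C(M)\rtimes_{\mathrm r}\Gamma$, where $M\subseteq\beta\Gamma$ is the universal minimal set.
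\end{cor}
\begin{proof}
Let $a,b\in(B\otimes\K)^+$ satisfy the hypotheses. As before, we may assume that $a\in\mathrm M_n(B)$. Choose positive lifts $\tilde a\in\mathrm M_n(A)$ and $\tilde b\in A\otimes\K$. Fix $\eps>0$, and put $h=\min\{\tilde a/\eps,1\}$.

For each $\tau\in\tr(A)$, there is $z\in(J\otimes\K)^+$ with $\tau(h)<\dd_\tau(\tilde b\oplus z)$. Indeed, take $z=0$ if $\tau$ vanishes on $J$, and otherwise take a direct sum of many copies of an element of $J^+$ with non-zero trace. By compactness, a finite direct sum $z$ of such elements works for all $\tau$. Since $b$ is full, after adding one more summand to $z$ we may assume that $\tilde b\oplus z$ is full.

As $\dd_\tau((\tilde a-\eps)_+)\leq\tau(h)$, Theorem \ref{main} gives $(\tilde a-\eps)_+\precsim\tilde b\oplus z$. Hence $(a-\eps)_+\precsim b$.
\end{proof}

\begin{cor}\label{qt}
Every normalized $2$-quasitrace $\sigma$ of $A$ is a trace.
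\end{cor}
\begin{proof}
The restriction of $\sigma$ to $l^\infty(X)$ is a state which is invariant under partial translations. Since $E(v_ta)=v_tE(av_t)v_t^*$ for $a\in A$, the state $\tau=\sigma\circ E$ is tracial.

The function $\dd_\sigma$ is monotone under $\precsim$ (\cite{BH}). Let $b\in A$ be a positive contraction. Applying Proposition \ref{large} to $b^{1/k}$, we get
$$\dd_\sigma(b)\geq\sigma(\chi_S)=\tau(\chi_S)>\tau(b^{1/k})-\eta.$$
Thus $\dd_\sigma\geq\dd_\tau$ on $A^+$, and so
$$\sigma(b)=\int_0^1\dd_\sigma((b-s)_+)\,ds\geq\int_0^1\dd_\tau((b-s)_+)\,ds=\tau(b).$$
The same inequality for $1-b$ gives $\sigma(b)=\tau(b)$.
\end{proof}

\subsection{Comparison inside ideals}
For an ideal $I\subseteq A$, let $I_0\subseteq I$ be the ideal generated by $I\cap l^\infty(X)$. The following theorem still requires no assumption on $X$ beyond bounded geometry.

\begin{thm}\label{nonfull}
Let $a,b\in(A\otimes\K)^+$, and let $I\otimes\K$ be the ideal generated by $b$. If $a\in I_0\otimes\K$ and $(k+1)[a]\leq k[b]$ for some $k\in\mathbb N$, then $a\precsim b$.
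\end{thm}
\begin{proof}
For $Z\subseteq X$, let $J_Z$ be the ideal of $A\otimes\K$ generated by $\chi_Z$. The algebra $I\cap l^\infty(X)$ is generated by its projections. So the ideals $J_Z$ with $\chi_Z\in I$ form an upward directed family whose union is dense in $I_0\otimes\K$.

Fix $\eps>0$, and choose such a $Z$ with $\mathrm{dist}(a,J_Z)<\eps$. Then $(a-\eps)_+\in J:=J_Z$. We may assume that $Z\neq\varnothing$. The algebra $J$ is stable, has the countable approximate unit $(\chi_{N_n(Z)}\otimes1_n)$, and contains $\Roe(Z)$ as a full corner. By Brown's theorem (\cite{Brown}),
\begin{equation}\label{morita}
J\cong\Roe(Z)\otimes\K.
\end{equation}

Let $(z_n)$ be an approximate unit of $J$. Suppose that $c$ is a positive matrix over $J$ with $c\precsim b\otimes1_l$, and let $\delta>0$. Then
\begin{equation}\label{cut}
(c-\delta)_+\precsim(z_nbz_n)\otimes1_l\quad\textrm{for all large $n$}.
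\end{equation}
Indeed, choose $y$ with $\norm{c-y^*(b\otimes1_l)y}<\delta$. Multiplying $y$ on the right by an element of the approximate unit, we may assume that its entries lie in $J$. Then $(z_n\otimes1_l)y\to y$, which gives \eqref{cut}.

Since $\chi_Z\in I$, one has $\chi_Z\precsim b\otimes1_l$ for some $l$. Apply \eqref{cut} to $c=\chi_Z$ and to $c=(a-\eps)_+\otimes1_{k+1}$. For large $n$, the element $b'=z_nbz_n$ is then full in $J$, and
$$(k+1)[(a-2\eps)_+]\leq k[b'].$$
Identify $J$ with $\Roe(Z)\otimes\K$ by \eqref{morita}, and let $\tau\in\tr(\Roe(Z))$. The number $\dd_\tau((a-3\eps)_+)$ is finite and at most $\frac k{k+1}\dd_\tau(b')$, while $\dd_\tau(b')>0$ by fullness. Hence $\dd_\tau((a-3\eps)_+)<\dd_\tau(b')$. Theorem \ref{main}, applied to the space $Z$, gives
$$(a-3\eps)_+\precsim b'\precsim b.$$
As $\eps$ was arbitrary, $a\precsim b$.
\end{proof}

\begin{cor}\label{propA}
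If $X$ has property A, then $\Cu(\Roe(X))$ is almost unperforated.
\end{cor}
\begin{proof}
If $(k+1)[a]\leq k[b]$, then $a$ lies in the ideal generated by $b$. So it is enough to know that $I=I_0$ for every ideal $I$. This is due to Chen and Wang (\cite{CW1}, \cite{CW2}), and we recall the argument.

Property A provides positive definite kernels $\varphi_n$ on $X$, equal to $1$ on the diagonal and each supported within a bounded distance of it, which tend to $1$ uniformly on each set $\{(x,y):d(x,y)\leq R\}$ (see \cite{Roe}). Schur multiplication by $\varphi_n$ is contractive, so it converges to the identity of $A$ pointwise in norm. For $c\in I$, the Schur product of $\varphi_n$ and $c$ is a finite sum of operators $fE(cv_t^*)v_t$, with $f\in l^\infty(X)$ and $t$ a partial translation. These lie in $I_0$ by Lemma \ref{traces}(1). Hence $c\in I_0$.
\end{proof}

\begin{rem}
Under property A, the algebra $A$ is nuclear, so its lower semicontinuous $2$-quasitraces are traces (\cite{Haagerup}, and Remark 2.29(i) of \cite{BK}). By Proposition 6.2 of \cite{ERS}, Corollary \ref{propA} can then be restated as follows: $a\precsim b$ whenever there is $0<\gamma<1$ such that $\dd_\tau(a)\leq\gamma\,\dd_\tau(b)$ for all lower semicontinuous traces $\tau:A^+\to[0,\infty]$.
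\end{rem}

\section{The corner of a ghost projection}

In this section we prove Theorem \ref{thmC}. The symbol $\mathbb E_g$ denotes the uniform average over a finite set, and $\norm{\cdot}_{\mathrm{HS}}$ is the unnormalized Hilbert--Schmidt norm.

\subsection{Signed permutations}\label{signed}
Let $n\geq2$, and let $G$ be the group of signed permutation matrices of size $n$. Put $\mathbf 1=(1,\dots,1)^{\mathrm t}\in\Comp^n$. The stabilizer of $\mathbf 1$ is the group of permutation matrices. If $g\in G$ is uniformly distributed, then so is $g\mathbf 1\in\{\pm1\}^n$.

\begin{lem}\label{mixing}
Let $y\in\{\pm1\}^n$, and let $f:G\to\Comp$ satisfy $\abs f\leq1$. Then there is $\lambda\in\Comp$, $\abs\lambda\leq1$, such that
$$\norm{\mathbb E_g\,f(g)(g\mathbf 1)(gy)^*-\lambda1_n}_{\mathrm{HS}}\leq2.$$
\end{lem}
\begin{proof}
A uniformly distributed $g$ acts by $(g\xi)_j=\zeta_j\xi_{\sigma(j)}$, where the signs $\zeta_1,\dots,\zeta_n$ and the permutation $\sigma$ are independent and uniform. Put $\bar y=\frac1n\sum_jy_j$ and $\lambda=\bar y\,\mathbb E_gf(g)$. The $(j,k)$ entry of the matrix in question is $\mathbb E_gf(g)\phi_{jk}(g)$, where
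$$\phi_{jk}=\zeta_j\zeta_ky_{\sigma(k)}\quad(j\neq k),\qquad\phi_{jj}=y_{\sigma(j)}-\bar y.$$
Each of the families $(\phi_{jk})_{j<k}$ and $(\phi_{jk})_{j>k}$ is orthonormal in $L^2(G)$. The functions $\phi_{jj}$ are exchangeable, have sum zero, and have squared norm $v=1-\bar y^2\leq1$. So their Gram matrix has off-diagonal entries $-v/(n-1)$ and norm $vn/(n-1)\leq2$. By Bessel's inequality, the squared Hilbert--Schmidt norm is at most $1+1+2$.
\end{proof}

Let $D$ be a random diagonal matrix whose entries are independent signs of mean $\frac12$, and let $U$ be an independent uniform permutation matrix. The distribution $\mu$ of $DU$ has full support in $G$. Define an operator $L$ on $L^2(G)$ by
$$(Lf)(g)=\sum_{h\in G}\mu(h)f(gh).$$
Averaging over $U$ is the orthogonal projection onto the functions of $g\mathbf 1$. Moreover, $gD\mathbf 1=(gDg^{-1})g\mathbf 1$, and $gDg^{-1}$ has the same distribution as $D$. So $L$ vanishes on the orthogonal complement of the functions of $g\mathbf 1$, and it multiplies the Walsh function $\prod_{j\in K}(g\mathbf 1)_j$ by $2^{-\abs K}$. Thus $L$ is self-adjoint,
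\begin{equation}\label{noise}
\mathrm{sp}(L)\subseteq[0,\tfrac14]\cup\{\tfrac12,1\},\quad\textrm{and}\quad\ker(L-\tfrac12)=\{g\mapsto(g\mathbf 1)^*\xi:\xi\in\Comp^n\}.
\end{equation}

\subsection{The graphs and the group}
Fix matrices $s_1,\dots,s_5\in\mathrm{SL}_2(\Int)$ which freely generate a free group. Let $F_2$ be the free group on generators $\alpha_1,\alpha_2$, and let $\mathrm C^*(F_2)$ be its full C*-algebra. We need four known results.
\begin{enumerate}
\item[(a)] There is $c>0$ such that, for all large primes $q$, no non-trivial reduced word in $s_1,\dots,s_5$ of length at most $c\log q$ is trivial in $\mathrm{SL}_2(\Int/q\Int)$. This holds because the entries of a word grow at most exponentially with its length (\cite{Margulis}).
\item[(b)] There is $\kappa>0$ such that, for all large primes $q$, the Cayley graph of $\mathrm{SL}_2(\Int/q\Int)$ with respect to $s_1,s_2$ is connected and its Laplacian has no spectrum in $(0,\kappa)$ (Theorem 1 of \cite{BG}). In particular, its diameter is $O(\log q)$.
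\item[(c)] Consider a sequence of finite connected graphs of uniformly bounded degree, whose girths tend to infinity and whose ratios of diameter to girth are bounded. Then there is a finitely generated group whose Cayley graph contains isometric copies of all the graphs of some subsequence (Theorem 1 and Section 3 of \cite{Osajda}).
\item[(d)] For $z\in\Comp[F_2]$, the norm of $z$ in $\mathrm C^*(F_2)$ is the supremum of its norms in the unitary representations with finite image (property FD of free groups, \cite{LS}).
\end{enumerate}

For $i\geq1$, let $H_i$ be the intersection of all subgroups of $F_2$ of index at most $i+1$. Let $\pi_i$ be the direct sum of $i$ copies of the regular representation of the finite group $F_2/H_i$. It is a representation of $F_2$ by permutation matrices of some size $n_i\geq2$. Let $G_i$, $\mu_i$, and $L_i$ be the objects of Subsection \ref{signed} for $n=n_i$.

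Choose primes $q_i\to\infty$ for which (a) and (b) hold, and put $Q_i=\mathrm{SL}_2(\Int/q_i\Int)$. Take $q_i$ so large that there is a surjective map $\psi_i:Q_i\to G_i$ which sends the uniform measure to a measure within $1/i$ of $\mu_i$ in $l^1(G_i)$. Define five permutations of $V_i=G_i\times Q_i$ by
\begin{align*}
t_j(g,w)&=(g,\ s_jw),&&j=1,2,\\
t_3(g,w)&=(g\psi_i(w),\ s_3w),\\
t_{3+j}(g,w)&=(\pi_i(\alpha_j)g,\ s_{3+j}w),&&j=1,2.
\end{align*}
Make $V_i$ into a graph by joining each $x$ to $t_1(x),\dots,t_5(x)$. Its degree is at most $10$. By (a), applied to the second coordinate, its girth is at least $c\log q_i$.

This graph is connected, with diameter $O(\log q_i)$. Indeed, to go from $(g,w)$ to $(g',w')$, first use $t_1^{\pm1},t_2^{\pm1}$ to reach a point $(g,w'')$ with $\psi_i(w'')=g^{-1}g'$. Then apply $t_3$, and finally use $t_1^{\pm1},t_2^{\pm1}$ to correct the second coordinate. By (b), this takes $O(\log q_i)$ steps.

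Let $\Gamma$ be the group given by (c). From now on, $i$ runs over the corresponding subsequence. Translate the copies of the graphs in $\Gamma$ so that $d(V_i,V_j)\geq i+j$ for $i\neq j$, and put
$$X=\bigsqcup_iV_i\subseteq\Gamma.$$
Then $\Roe(X)$ is a corner of $l^\infty(\Gamma)\rtimes_{\mathrm r}\Gamma$.

Each word $t$ in $t_1^{\pm1},\dots,t_5^{\pm1}$ is a permutation of $X$, and defines a unitary $u_t\in\Roe(X)$ by $u_t\xi=\xi\circ t$. An operator of finite propagation has only finitely many non-zero entries between different sets $V_i$. Since the embeddings are isometric, it follows that
\begin{equation}\label{span}
\Roe(X)=\overline{\mathrm{span}}\big(\K(l^2(X))\cup\{fu_t:f\in l^\infty(X),\ t\textrm{ a word}\}\big).
\end{equation}
Define isometries $W_i:\Comp^{n_i}\to l^2(V_i)$ and a projection $p$ on $l^2(X)$ by
$$(W_i\xi)(g,w)=\abs{V_i}^{-1/2}(g\mathbf 1)^*\xi,\qquad p=\bigoplus_iW_iW_i^*.$$

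\begin{lem}\label{p-in}
The projection $p$ belongs to $\Roe(X)$.
\end{lem}
\begin{proof}
By (b), the positive operator $\sum_{j=1}^2(2-u_{t_j}-u_{t_j}^*)$ has no spectrum in $(0,\kappa)$. So its kernel projection $P$ belongs to $\Roe(X)$. The space $Pl^2(V_i)$ consists of the functions which do not depend on $w$, and we identify it with $L^2(G_i)$. On this space, $Pu_{t_3}P$ sends $f$ to the function $g\mapsto\mathbb E_wf(g\psi_i(w))$, so it is within $1/i$ of $L_i$.

Hence the operator $\bigoplus_iL_i$, extended by zero, is a compact perturbation of $Pu_{t_3}P$, and so it belongs to $\Roe(X)$. By \eqref{noise}, the number $\frac12$ is isolated in its spectrum, and the corresponding spectral projection is $p$.
\end{proof}

\subsection{The quotient of the corner}

\begin{thm}\label{corner}
With $\Gamma$ and $p$ as above, there is a surjective $*$-homomorphism
$$p(l^\infty(\Gamma)\rtimes_{\mathrm r}\Gamma)p=p\Roe(X)p\longrightarrow\mathrm C^*(F_2).$$
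\end{thm}
\begin{proof}
Fix a free ultrafilter $\omega$ on the set of indices, and put $\mathcal M=\prod_i\mathrm M_{n_i}(\Comp)$. Let $\mathcal J$ be the closure of
$$\{(x_i)\in\mathcal M:\lim_{i\to\omega}\mathrm{rank}(x_i)<\infty\}.$$
This is an ideal, and it contains the sequences with $\lim_{i\to\omega}\norm{x_i}=0$. It also contains the sequences with $\sup_i\norm{x_i}_{\mathrm{HS}}<\infty$, since a matrix $x$ has at most $\norm x_{\mathrm{HS}}^2/\delta^2$ singular values greater than $\delta$. Define
$$\Phi:p\Roe(X)p\to\mathcal M/\mathcal J,\qquad\Phi(a)=(W_i^*aW_i)_i+\mathcal J.$$
One has $W_iW_i^*=p\chi_{V_i}$, and $\norm{[a,\chi_{V_i}]}\to0$ for every $a\in\Roe(X)$. So $\Phi$ is a $*$-homomorphism, and it vanishes on the compact operators in its domain.

Let $\pi(\alpha)=(\pi_i(\alpha))_i+\mathcal J$, $\alpha\in F_2$. We claim that the image of $\Phi$ is $\mathrm C^*(\pi(F_2))$. Let $t$ be a word. By induction on its length, $t$ acts on $V_i$ as
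$$t(g,w)=(\pi_i(\alpha)\,g\,\psi_{i,t}(w),\ sw),$$
where $\alpha\in F_2$ and $s\in\mathrm{SL}_2(\Int)$ depend only on $t$, and $\psi_{i,t}$ is a map $Q_i\to G_i$. Put $y_w=\psi_{i,t}(w)\mathbf 1\in\{\pm1\}^{n_i}$. For $f\in l^\infty(X)$ with $\norm f\leq1$,
\begin{equation}\label{compress}
W_i^*fu_tW_i=\Big(\mathbb E_w\mathbb E_g\,f(g,w)(g\mathbf 1)(gy_w)^*\Big)\pi_i(\alpha)^*.
\end{equation}
Apply Lemma \ref{mixing} for each $w$, and average over $w$. This shows that the matrix in parentheses is $\lambda_i1+r_i$, with $\abs{\lambda_i}\leq1$ and $\norm{r_i}_{\mathrm{HS}}\leq2$. Hence
$$\Phi(pfu_tp)=\big(\lim_{i\to\omega}\lambda_i\big)\pi(\alpha)^*.$$
By \eqref{span}, the image of $\Phi$ is contained in $\mathrm C^*(\pi(F_2))$. On the other hand, $\mathbb E_g(g\mathbf 1)(g\mathbf 1)^*=1$, so \eqref{compress} gives $\Phi(pu_{t_{3+j}}p)=\pi(\alpha_j)^*$, $j=1,2$. This proves the claim.

It remains to show that $\pi$ is isometric on $\mathrm C^*(F_2)$. Let $z\in\Comp[F_2]$. The largest singular value of $\pi_i(z)$ has multiplicity at least $i$. So $\norm{\pi_i(z)-x}\geq\norm{\pi_i(z)}$ whenever $\mathrm{rank}(x)<i$, and therefore
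$$\norm{\pi(z)}\geq\lim_{i\to\omega}\norm{\pi_i(z)}.$$
Every representation with finite image factors through $F_2/H_i$ for all large $i$. By (d), the right side is thus the norm of $z$ in $\mathrm C^*(F_2)$.
\end{proof}

\begin{cor}\label{perforated}
Let $A=l^\infty(\Gamma)\rtimes_{\mathrm r}\Gamma$, with $\Gamma$ as above. Every separable C*-algebra is a quotient of a hereditary sub-C*-algebra of $A$. For every $k\in\mathbb N$, there are $a,b\in(A\otimes\K)^+$ such that
$$k[a]\leq2[b]\quad\textrm{but}\quad[a]\not\leq[b].$$
In particular, $\Cu(A)$ is not almost unperforated.
\end{cor}
\begin{proof}
Let $B$ be separable. By \cite{OZ}, the algebra $B\otimes\K$ is singly generated. So its unitization is generated by two unitaries, and by Theorem \ref{corner} it is a quotient of $pAp$. The preimage $H$ of $B\otimes e_{11}$ is a hereditary sub-C*-algebra of $A$, and $H/J\cong B$ for an ideal $J\subseteq H$.

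Now take $B=\mathrm C((S^2)^k)$, and use the Euler class obstruction as in \cite{Villadsen}. Let $\xi$ be the Cartesian product of $k$ Hopf line bundles. Its Euler class is non-zero, so it contains no trivial line bundle. On the other hand, $\xi\oplus\xi$ has complex rank $2k$ over a space of dimension $2k$, so it contains a trivial bundle of rank $k$. Thus $k[1_B]\leq2[\xi]$ and $[1_B]\not\leq[\xi]$ in $\Cu(B)$.

Lift the corresponding projections to $a,b_0\in(H\otimes\K)^+$. An inequality in $\Cu(H/J)$ lifts to $\Cu(H)$ after adding a class from $J$ to the right side (\cite{CRS}). So $k[a]\leq2[b_0]+[z]$ for some $z\in(J\otimes\K)^+$. Put $b=b_0\oplus z$. Then $k[a]\leq2[b]$. If $a\precsim b$ held in $A\otimes\K$, it would hold in the hereditary subalgebra $H\otimes\K$, and this would give $[1_B]\leq[\xi]$, a contradiction. The last assertion is the case $k=3$.
\end{proof}

\begin{rem}
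The entries of $p$ on $V_i\times V_i$ are at most $n_i/\abs{V_i}$ in absolute value, so they vanish at infinity. That is, $p$ is a ghost. If $I$ is the ideal generated by $p$, then $I_0$ consists of the compact operators only, which is why Theorem \ref{nonfull} does not apply. Theorem \ref{main} does hold for $\Gamma$. So, for uniform Roe algebras of groups, comparison with full elements is strictly weaker than almost unperforation.
\end{rem}

\begin{rem}
Corollary \ref{perforated} shows that property A cannot be removed from Theorem \ref{thmB}. It does not show that almost unperforation fails for every space without property A, and we have not settled this. Is $\Cu(\Roe(X))$ almost unperforated when $X$ is a coarse disjoint union of random $3$-regular graphs?
\end{rem}

\end{document}
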